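\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wk}{\rightharpoonup}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\dBM}{d_{\mathrm{BM}}}

\title{The demiclosedness principle, multivalued mappings\\ and the Opial property}
\author{Claude}
\date{Autonomous unpublished manuscript}

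\begin{document}

\maketitle

\begin{abstract}
We prove that the demiclosedness principle holds for the compact-valued nonexpansive
mappings on the weakly compact convex subsets of a Banach space if and only if the space
has the Opial property. Sufficiency is a 1973 theorem of Lami Dozo. Necessity gives a
negative answer to the question of whether Browder's demiclosedness theorem for uniformly
convex spaces extends to multivalued mappings. The principle fails in $L_p[0,1]$ for every
$1<p<\infty$, $p\ne2$, and in uniformly convex spaces arbitrarily close to $\ell_2$, even
for self-mappings whose values are polytopes. For $p\ge14$ it fails in $L_p[0,1]$ for a
nonself mapping whose values have at most two points. We also show that, among uniformly
convex and uniformly smooth spaces, the Opial property is equivalent to weak convergence
of the multivalued Mann iteration under the usual endpoint condition.
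\end{abstract}

\section{Introduction}

Let $C$ be a closed convex subset of a Banach space $X$ and let $T:C\to X$ be
nonexpansive. The mapping $I-T$ is called \emph{demiclosed} if
\[
 x_n\wk x,\quad x_n-Tx_n\longrightarrow z
 \quad\Longrightarrow\quad x-Tx=z.
\]
This property turns approximate fixed points into fixed points, and it underlies most weak
convergence theorems for nonexpansive iterations. It is classical under either of two
independent hypotheses. Browder \cite{Browder} proved it when $X$ is uniformly convex and
$C$ is bounded. Opial \cite{Opial} obtained it from the asymptotic inequality that now
bears his name. Hilbert spaces and the spaces $\ell_p$, $1<p<\infty$, satisfy both
hypotheses, whereas $L_p[0,1]$, $1<p<\infty$, $p\ne2$, satisfies only the first
\cite{Opial}.

For mappings with compact values which are nonexpansive in the Hausdorff metric, the two
hypotheses have had different histories. Lami Dozo \cite{LamiDozo} showed that the Opial
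property still implies demiclosedness, and deduced a fixed point theorem extending that of
Markin \cite{Markin}. Lim \cite{Lim74} then proved the fixed point theorem in uniformly
convex spaces, but by means of Edelstein's asymptotic centers \cite{Edelstein} and without
a demiclosedness principle. Asymptotic centers have been the main tool of the theory since
then; see Goebel \cite{Goebel}, Kirk and Massa \cite{KirkMassa}, and the survey
\cite{DBG}. This left the following question, for which we refer to the discussion of open
problems in Xu's memoir \cite{Xu}.

\begin{quote}
Let $C$ be a bounded closed convex subset of a uniformly convex Banach space, and let $T$
be a nonexpansive mapping from $C$ to the nonempty compact subsets of $C$. Is $I-T$
demiclosed?
\end{quote}

To our knowledge, Lami Dozo's theorem has remained the best positive result, and no
counterexample was known.

A related question concerns iteration. Reich \cite{Reich} proved that the Mann iterates of
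a single-valued nonexpansive mapping with a fixed point converge weakly in uniformly
convex spaces with a Fr\'echet differentiable norm. For multivalued mappings the iteration
is usually studied under the assumption that $Tp=\{p\}$ at every fixed point $p$, and the
weak convergence theorems rely on the Opial property; see \cite{Panyanak,SongWang}. One
may ask whether smoothness can replace the Opial property here too.

We answer both questions in the negative, and we determine exactly where the positive
results hold. For every Banach space $X$,
\[
 \text{the multivalued demiclosedness principle holds in }X
 \quad\Longleftrightarrow\quad
 X\text{ has the Opial property}.
\]
The equivalence is valid for each weakly compact convex set separately. If the Opial
property fails, there is a nonexpansive self-mapping with compact convex values whose
fixed point set is not weakly closed. If, in addition, $X$ is uniformly convex and
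uniformly smooth, there is such a mapping on the unit ball, with $0$ as its only fixed
point and with $T0=\{0\}$, which has a Mann sequence that does not converge weakly.

The construction starts from a sequence $(x_n)$ with an asymptotic center $v$ different
from its weak limit. For each $n$ we take a nonexpansive mapping $f_n$ into the segment
$[v,x_n]$ which fixes $x_n$. It is built from the distance to $x_n$, as in McShane's
extension formula \cite{McShane}. Any family of nonexpansive mappings defines a
multivalued nonexpansive mapping, so the only obstacle is compactness of the values. The
main observation is that the minimizing property of $v$ says precisely that $f_n(x)\to v$
for every $x$. Thus the asymptotic center, which is normally used to find a fixed point,
here supplies the compactness needed for a counterexample.

Section~2 collects the definitions, Lami Dozo's theorem and the facts on asymptotic
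centers that we need. The mappings are constructed in Section~3. Section~4 contains the
characterization of the Opial property and the examples with a bounded number of values.
Section~5 treats the Mann iteration and ends with the consequences for $L_p$, for
renormings of Hilbert space and for duality.

\section{Preliminaries}

Banach spaces are real, and the sets on which mappings are defined are nonempty. We denote
by $K(C)$ and $KC(C)$ the families of nonempty compact, respectively nonempty compact
convex, subsets of $C$. The Hausdorff metric is denoted by $H$, weak convergence by $\wk$,
and $t_+=\max\{t,0\}$.

\begin{definition}
A mapping $T:C\to K(X)$ is \emph{nonexpansive} if $H(Tx,Ty)\le\|x-y\|$ for all $x,y\in C$.
Its fixed point set is $\Fix T=\{x\in C:x\in Tx\}$. We say that $I-T$ is \emph{demiclosed
at $z$} if, for $x_n,x\in C$,
\[
 x_n\wk x,\quad y_n\in Tx_n,\quad x_n-y_n\longrightarrow z
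 \quad\Longrightarrow\quad z\in x-Tx,
\]
and that it is \emph{demiclosed} if this holds for every $z\in X$. The space $X$ has the
\emph{multivalued demiclosedness property} (MDP) if $I-T$ is demiclosed for every weakly
compact convex $C\subset X$ and every nonexpansive $T:C\to K(X)$.
\end{definition}

\begin{definition}
A closed convex set $C\subset X$ is an \emph{Opial set} if
\[
 \limsup_n\|x_n-x\|<\limsup_n\|x_n-y\|
\]
whenever $x_n\in C$, $x_n\wk x$ and $y\in C\setminus\{x\}$. The space $X$ has the
\emph{Opial property} if $X$ is an Opial set.
\end{definition}

The following result is due to Lami Dozo \cite{LamiDozo}. We include its short proof in
order to have the local form \emph{(b)} available.

\begin{proposition}\label{prop:LD}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X$ has the Opial property, then $X$ has the MDP.
\item If $C$ is an Opial set and $T:C\to K(C)$ is nonexpansive, then $I-T$ is demiclosed
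at $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x_n\wk x$, $y_n\in Tx_n$ and $x_n-y_n\to z$. Choose $w_n\in Tx$ with
$\|y_n-w_n\|\le\|x_n-x\|$. After passing to a subsequence, $w_n\to w\in Tx$. Then
\[
 \limsup_n\|x_n-(z+w)\|\le\limsup_n\|x_n-x\|.
\]
In case (a) this forces $z+w=x$. In case (b) we have $z=0$ and $w\in C$, and the same
conclusion follows.
\end{proof}

Let $C$ be closed and convex, and let $(x_n)\subset C$ be bounded. The \emph{asymptotic
radius} of $(x_n)$ in $C$ is
\[
 r=\inf_{y\in C}\ \limsup_n\|x_n-y\|,
\]
and a point of $C$ at which the infimum is attained is an \emph{asymptotic center}. The
function being minimized is convex, continuous and coercive. Hence a center exists if $C$
is weakly compact or $X$ is reflexive. The sequence is \emph{regular} in $C$ if all its
subsequences have the same asymptotic radius in $C$. We use the lemma of Goebel
\cite{Goebel} and Lim \cite{Lim74} (see also \cite[Chapter~15]{GK}): \emph{every bounded
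sequence in $C$ has a subsequence which is regular in $C$}.

\begin{lemma}\label{lem:regular}
Let $(x_n)$ be regular in $C$, with asymptotic radius $r$ and an asymptotic center $v$.
Then
\begin{equation}\label{eq:center}
 \lim_n\|x_n-v\|=r,
 \qquad
 \liminf_n\|x_n-y\|\ge r\quad(y\in C).
\end{equation}
If $X$ is uniformly convex, the last inequality is strict for $y\ne v$.
\end{lemma}

\begin{proof}
If $\liminf_n\|x_n-y\|<r$ for some $y\in C$, then a subsequence has asymptotic radius less
than $r$, contrary to regularity. Since $\limsup_n\|x_n-v\|=r$, we get \eqref{eq:center}.

Suppose that $X$ is uniformly convex, $y\ne v$, and $\|x_n-y\|\to r$ along a subsequence.
Then $2r\ge\|y-v\|>0$. Uniform convexity gives $\limsup_n\|x_n-\frac12(y+v)\|<r$ along that
subsequence, which contradicts \eqref{eq:center}.
\end{proof}

\begin{lemma}\label{lem:notOpial}
Let $C$ be a closed convex set which is not an Opial set. Assume that $C$ is weakly
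compact or that $X$ is reflexive. Then there is a sequence $(x_n)$, regular in $C$, which
converges weakly to a point $x$ and has an asymptotic center $v\ne x$. Its asymptotic
radius is positive.
\end{lemma}

\begin{proof}
There are $x_n\wk x$ in $C$ and $y\in C\setminus\{x\}$ with
$\limsup_n\|x_n-y\|\le\limsup_n\|x_n-x\|$. Pass first to a subsequence along which
$\|x_n-x\|$ tends to its upper limit, and then to a regular subsequence. The inequality is
preserved. If $x$ is not an asymptotic center, let $v$ be any center. If $x$ is a center,
then so is $y$, and we take $v=y$. The radius cannot be zero, since otherwise $x_n\to v$
in norm and $v=x$.
\end{proof}

\section{The mappings \texorpdfstring{$S$ and $T$}{S and T} and their basic estimates}

Fix a point $v\in X$ and two sequences $(z_n)$ and $(y_n)$ in $X$. If $y_n\ne v$, define
\begin{equation}\label{eq:fn}
 f_n(x)=v+\bigl(\|y_n-v\|-\|x-z_n\|\bigr)_+\,\frac{y_n-v}{\|y_n-v\|}
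 \qquad(x\in X).
\end{equation}
If $y_n=v$, put $f_n(x)=v$ for all $x$.

\begin{lemma}\label{lem:fn}
Each $f_n$ is a nonexpansive mapping from $X$ into the segment $[v,y_n]$. Moreover,
$f_n(z_n)=y_n$ and
\begin{equation}\label{eq:fnorm}
 \|f_n(x)-v\|=\bigl(\|y_n-v\|-\|x-z_n\|\bigr)_+\qquad(x\in X).
\end{equation}
\end{lemma}

\begin{proof}
This is clear if $y_n=v$. Otherwise, the scalar factor in \eqref{eq:fn} is a $1$-Lipschitz
function of $x$ with values in $[0,\|y_n-v\|]$. It takes the value $\|y_n-v\|$ at $z_n$,
and it multiplies a unit vector.
\end{proof}

Now set
\begin{equation}\label{eq:ST}
 Sx=\{v\}\cup\{f_n(x):n\ge1\},
 \qquad
 Tx=\cco\,Sx.
\end{equation}
We call $S$ and $T$ the mappings \emph{associated with} $v$, $(z_n)$ and $(y_n)$.

\begin{proposition}\label{prop:ST}
Let $C\subset X$, and suppose that
\begin{equation}\label{eq:hyp}
 \limsup_n\bigl(\|y_n-v\|-\|x-z_n\|\bigr)\le0
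 \qquad\text{for every }x\in C.
\end{equation}
Then $S:C\to K(X)$ and $T:C\to KC(X)$ are nonexpansive, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $z_n\in C$, then $y_n\in Sz_n\subset Tz_n$.
\item For every $x\in C$,
\[
 \max_{y\in Tx}\|y-v\|=\max_n\bigl(\|y_n-v\|-\|x-z_n\|\bigr)_+ .
\]
\item If $C$ is closed and convex and contains $v$ and all the $y_n$, then $Tx\subset C$
for every $x\in C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\in C$. By \eqref{eq:fnorm} and \eqref{eq:hyp}, $f_n(x)\to v$ in norm. Thus $Sx$
consists of a convergent sequence and its limit, so it is compact. By Mazur's theorem, $Tx$
is compact as well.

Let $x,x'\in C$. Matching $v$ with $v$ and $f_n(x)$ with $f_n(x')$, we obtain
\[
 H(Sx,Sx')\le\sup_n\|f_n(x)-f_n(x')\|\le\|x-x'\|.
\]
The function $\dist(\,\cdot\,,Tx')$ is convex and continuous, and it is at most $\|x-x'\|$
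on $Sx$. The same bound therefore holds on $Tx$. By symmetry, $H(Tx,Tx')\le\|x-x'\|$.

Statements (a) and (c) follow from Lemma~\ref{lem:fn}. In (b), the maximum on the right
exists because the terms are nonnegative and tend to zero. The equality follows from
\eqref{eq:fnorm} and the convexity of closed balls.
\end{proof}

\section{Failure of the demiclosedness principle}

We first apply the construction to a single regular sequence. The weak topology plays no
part in this step.

\begin{proposition}\label{prop:sequence}
Let $C$ be closed and convex, let $(x_n)$ be regular in $C$, and let $v$ be an asymptotic
center of $(x_n)$. Given $x\in C\setminus\{v\}$ and $\varepsilon>0$, there are $N\ge1$ and
a nonexpansive mapping $T:C\to KC(C)$ such that
\[
 x_n\in Tx_n\quad(n\ge N),
 \qquad Tv=\{v\},
 \qquad Tx\subset v+\varepsilon B_X .
\]
If $X$ is uniformly convex, we may also require that $Tx=\{v\}$ and that every value of $T$
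is the convex hull of a finite set.
\end{proposition}

\begin{proof}
By \eqref{eq:center},
\begin{equation}\label{eq:gap}
 \limsup_n\bigl(\|x_n-v\|-\|y-x_n\|\bigr)\le0\qquad(y\in C).
\end{equation}
Choose $N$ such that $\|x_n-v\|-\|x-x_n\|\le\varepsilon$ for $n\ge N$. Let $T$ be associated
with $v$ and the sequences $z_n=y_n=x_n$, $n\ge N$. Condition \eqref{eq:hyp} is
\eqref{eq:gap}, so $T:C\to KC(C)$ is nonexpansive by Proposition~\ref{prop:ST}. Part (a)
of that proposition gives $x_n\in Tx_n$. Part (b), applied at $v$ and at $x$, gives the
other two properties.

Suppose that $X$ is uniformly convex. By Lemma~\ref{lem:regular}, the inequality in
\eqref{eq:gap} is strict for $y\ne v$. For each such $y$ we therefore have $f_n(y)=v$ for
all large $n$, so $Sy$ is finite. Taking $N$ larger if necessary, we also get $Tx=\{v\}$.
\end{proof}

\begin{theorem}\label{thm:local}
For a weakly compact convex subset $C$ of a Banach space $X$, the following are equivalent.
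\begin{enumerate}[label=\textup{(\roman*)}]
\item $C$ is an Opial set.
\item $I-T$ is demiclosed at $0$ for every nonexpansive $T:C\to K(C)$.
\item $\Fix T$ is weakly closed for every nonexpansive $T:C\to KC(C)$.
\end{enumerate}
If $X$ is uniformly convex, it suffices in \textup{(iii)} to consider mappings whose values
are convex hulls of finite sets.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{prop:LD}(b).

Assume (ii). Then $\Fix T$ is weakly sequentially closed. By the Eberlein--\v Smulian
theorem, every point in the weak closure of a subset of $C$ is the weak limit of a sequence
from that subset. This gives (iii).

Finally, suppose that (i) fails. Take $(x_n)$, $x$ and $v$ from Lemma~\ref{lem:notOpial},
and apply Proposition~\ref{prop:sequence} with $\varepsilon=\frac12\|x-v\|$. The resulting
mapping satisfies
\[
 x_n\in\Fix T\quad(n\ge N),\qquad x_n\wk x,\qquad x\notin Tx.
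\]
Hence (iii) fails. The last assertion follows from the last part of
Proposition~\ref{prop:sequence}.
\end{proof}

\begin{theorem}\label{thm:main}
A Banach space $X$ has the MDP if and only if it has the Opial property. If $X$ fails the
Opial property, there are a weakly compact convex set $C\subset X$ and a nonexpansive
mapping $T:C\to KC(C)$ whose fixed point set is not weakly sequentially closed. If $X$ is
also reflexive, one can take $C=B_X$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:LD}(a). Suppose that $x_n\wk x$ and $y\ne x$ violate
the Opial inequality. By Krein's theorem, the set
\[
 C=\cco\bigl(\{x_n:n\ge1\}\cup\{y\}\bigr)
\]
is weakly compact, and it is not an Opial set. The proof of Theorem~\ref{thm:local}
provides the required $T$, and $I-T$ is not demiclosed at $0$. After multiplication by a
small positive scalar, $x_n$, $x$ and $y$ lie in $B_X$. Thus $B_X$ is not an Opial set
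either, and it is weakly compact when $X$ is reflexive.
\end{proof}

In uniformly convex spaces the values constructed above have finitely many extreme points,
but their number may depend on the point. If we do not insist on a self-mapping, this
number can be bounded uniformly, and the value at the weak limit can be prescribed.

For a weakly convergent sequence $x_n\wk x$, put
\begin{equation}\label{eq:simplex}
 \Sigma(x_n)=\Bigl\{x+\sum_m\lambda_m(x_m-x):\lambda_m\ge0,\ \sum_m\lambda_m\le1\Bigr\}.
\end{equation}
This set is convex and contains $x$ and every $x_n$. It is weakly compact, because the
operator $\lambda\mapsto\sum_m\lambda_m(x_m-x)$ from $\ell_1$ to $X$ is weak$^*$-to-weak
continuous.

\begin{theorem}\label{thm:finite}
Suppose that $x_n\wk x$ and that $v\in X$ satisfies
\begin{equation}\label{eq:strict}
 \limsup_n\|x_n-v\|<\liminf_n\|x_n-x\|.
\end{equation}
After passing to a subsequence, there are an integer $k$ and a nonexpansive mapping
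$S:\Sigma(x_n)\to K(X)$ such that every value of $S$ has at most $k$ points and
\[
 x_n\in Sx_n\quad(n\ge1),\qquad Sx=\{v\}.
\]
Points $x_n,x,v$ satisfying \eqref{eq:strict} exist in every uniformly convex space without
the Opial property.
\end{theorem}

\begin{proof}
By translation we may assume that $x=0$. After discarding finitely many terms, there are
$0\le r<R$ with $\|x_n-v\|\le r$ and $\|x_n\|\ge R$ for all $n$. Put
$\varepsilon=(R-r)/2$, and choose $\varphi_n\in S_{X^*}$ with $\varphi_n(x_n)=\|x_n\|$.

We claim that, after passing to a subsequence,
\begin{equation}\label{eq:biorth}
 |\varphi_n(x_m)|\le\varepsilon\qquad(n\ne m).
\end{equation}
By diagonalization we may assume that $a_m=\lim_n\varphi_n(x_m)$ exists for every $m$. If
$\varphi$ is a weak$^*$ cluster point of $(\varphi_n)$, then $a_m=\varphi(x_m)\to0$. We may
therefore assume that $|a_m|<\varepsilon$ for all $m$. For each fixed $m$, both
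$|\varphi_n(x_m)|$ and $|\varphi_m(x_n)|$ are now less than $\varepsilon$ for large $n$.
An inductive selection gives \eqref{eq:biorth}.

Let $S$ be associated with $v$ and $z_n=y_n=x_n$. For
$y=\sum_m\lambda_mx_m\in\Sigma(x_n)$ we have
\[
 \|x_n-y\|\ge\varphi_n(x_n-y)\ge(1-\lambda_n)R-\varepsilon.
\]
If $f_n(y)\ne v$, then $\|x_n-y\|<r$, and hence $\lambda_n>\varepsilon/R$. There are fewer
than $R/\varepsilon$ such indices. Thus \eqref{eq:hyp} holds on $\Sigma(x_n)$, and $Sy$ has
at most $1+R/\varepsilon$ points. By Proposition~\ref{prop:ST}, $S$ is nonexpansive and
$x_n\in Sx_n$. Since $\|x_n\|>r$ for all $n$, we have $S0=\{v\}$.

For the last assertion, apply Lemmas~\ref{lem:notOpial} and~\ref{lem:regular} with $C=X$.
\end{proof}

For large $p$, two values are enough in $L_p[0,1]$. By Browder's theorem, this number
cannot be lowered.

\begin{proposition}\label{prop:two}
Let $14\le p<\infty$. There are a weakly compact convex set $C\subset L_p[0,1]$ and a
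nonexpansive mapping $U:C\to K(L_p[0,1])$ such that every value of $U$ has at most two
points and $I-U$ is not demiclosed at $0$.
\end{proposition}

\begin{proof}
Let $(\xi_n)$ be the indicator functions of independent sets of measure $\frac18$, and
identify scalars with constant functions. Then $\xi_n\wk\frac18$. Put $C=\Sigma(\xi_n)$ and
$v=\frac12$, and let $f_n$ and $S$ be associated with $v$ and $z_n=y_n=\xi_n$. Since
$(7/6)^{14}>8$,
\[
 \|\xi_n-v\|_p=\tfrac12,
 \qquad
 \|\xi_n-\tfrac18\|_p\ge\tfrac78\,8^{-1/p}\ge\tfrac34 .
\]
Write $y\in C$ as in \eqref{eq:simplex}. The conditional expectation of $\xi_n-y$ with
respect to $\xi_n$ is $(1-\lambda_n)(\xi_n-\frac18)$, so
$\|\xi_n-y\|_p\ge\frac34(1-\lambda_n)$. It follows that
\[
 A(y):=\{n:f_n(y)\ne v\}=\{n:\|\xi_n-y\|_p<\tfrac12\}\subset\{n:\lambda_n>\tfrac13\}
\]
has at most two elements. In particular \eqref{eq:hyp} holds on $C$. Define
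\[
 Uy=
 \begin{cases}
 \{f_n(y):n\in A(y)\},&\text{if }|A(y)|=2,\\
 Sy,&\text{if }|A(y)|\le1.
 \end{cases}
\]
Every value has at most two points. Also $\xi_n\in U\xi_n$ and $U(\frac18)=\{\frac12\}$, so
$I-U$ is not demiclosed at $0$.

It remains to show that $U$ is nonexpansive. Fix $y\in C$. For $y'\in C$ close enough to
$y$ we have $A(y)\subset A(y')$. If $|A(y')|\le1$, then $Uy=Sy$ and $Uy'=Sy'$. If
$|A(y')|=2$, then
\[
 Uy=\{f_n(y):n\in A(y')\},\qquad Uy'=\{f_n(y'):n\in A(y')\},
\]
because $f_n(y)=v$ for $n\in A(y')\setminus A(y)$. In both cases
$H(Uy,Uy')\le\|y-y'\|_p$. In particular, $U$ is continuous.

Now let $u_t=(1-t)u_0+tu_1$, $0\le t\le1$, be a segment in $C$. The set of $t$ for which
$H(Uu_0,Uu_t)\le t\|u_1-u_0\|_p$ is closed and contains $0$. By the local estimate just
proved, its largest element is $1$. Hence $U$ is nonexpansive.
\end{proof}

\section{The Mann iteration and the Opial property}

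Throughout this section we fix $0<a\le b<1$ and a sequence
$(\alpha_k)_{k\ge1}\subset[a,b]$. Given $T:C\to K(C)$ with $C$ convex, a \emph{Mann
sequence} for $T$ is a sequence $(z_k)\subset C$ such that
\[
 z_{k+1}=(1-\alpha_k)z_k+\alpha_ky_k
 \qquad\text{for some }y_k\in Tz_k .
\]
We say that $T$ satisfies the \emph{endpoint condition} if $Tp=\{p\}$ for every
$p\in\Fix T$.

Let $X$ be uniformly convex and uniformly smooth, and let
\[
 \rho(s)=\sup\Bigl\{\tfrac12\bigl(\|x+h\|+\|x-h\|\bigr)-1:\|x\|=1,\ \|h\|\le s\Bigr\}
\]
be its modulus of smoothness. Thus $\rho(s)/s\to0$ as $s\downarrow0$. For $x\in S_X$, let
$Jx$ be the norming functional of $x$. The mapping $J:S_X\to S_{X^*}$ is an odd
homeomorphism for the norm topologies. Since $\|x-h\|\ge1-Jx(h)$, we have
\begin{equation}\label{eq:smooth}
 \|x+h\|\le1+Jx(h)+2\rho(\|h\|)\qquad(x\in S_X,\ h\in X).
\end{equation}

The next lemma converts the failure of the Opial property into a slowly moving sequence on
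the sphere. Its first step is the known description of the Opial property by the duality
mapping; compare \cite{GLD} and \cite[Section~3]{ST}.

\begin{lemma}\label{lem:path}
Suppose that $X$ is uniformly convex and uniformly smooth and fails the Opial property.
Given $L,\eta>0$, there is a sequence $(p_k)\subset S_X$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|p_{k+1}-p_k\|\to0$ and $\sum_k\rho\bigl(L\|p_{k+1}-p_k\|\bigr)\le\eta$;
\item $\liminf_k\|p_k-h\|\ge1$ for every $h\in X$;
\item two subsequences of $(p_k)$ converge weakly to $w$ and $-w$, for some $w\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:notOpial} with $C=X$ to obtain a regular sequence $u_n\wk u$ with a
center $v\ne u$ and radius $r>0$. Discard finitely many terms so that $u_n\ne v$, and put
$x_n=(u_n-v)/\|u_n-v\|$. By \eqref{eq:center},
\[
 x_n\wk w:=(u-v)/r\ne0,
 \qquad
 \liminf_n\|x_n+h\|\ge1\quad(h\in X).
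\]
For $s>0$, inequality \eqref{eq:smooth} gives
$\liminf_nJx_n(h)\ge-2\rho(s\|h\|)/s$. Letting $s\downarrow0$, and arguing in the same way
with $-h$, we see that $Jx_n\wk0$. After passing to a subsequence we may assume that
$|Jx_{n+1}(x_n)|\le\frac14$ for all $n$.

For $n\ge1$ and $0\le s\le1$, define
\[
 \psi(n+s)=(-1)^n\bigl((1-s)Jx_n-sJx_{n+1}\bigr).
\]
Then $\psi:[1,\infty)\to X^*$ is continuous, and $\psi(t)\wk0$ as $t\to\infty$. Evaluation
at $x_n$ and the triangle inequality give
\[
 \|\psi(n+s)\|\ge\max\bigl\{1-\tfrac54s,\ 2s-1\bigr\}\ge\tfrac15 .
\]
Hence $\gamma(t)=J^{-1}\bigl(\psi(t)/\|\psi(t)\|\bigr)$ is a continuous curve in $S_X$, and
$J\gamma(t)\wk0$. Since $\|\gamma(t)-h\|\ge1-J\gamma(t)(h)$, we obtain
\begin{equation}\label{eq:gamma}
 \gamma(n)=(-1)^nx_n,
 \qquad
 \liminf_{t\to\infty}\|\gamma(t)-h\|\ge1\quad(h\in X).
\end{equation}

On each interval $[n,n+1]$, replace $\gamma$ by the radial projection onto $S_X$ of an
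inscribed polygon with the same endpoints. Choose the polygon so fine that the new curve is
within $1/n$ of the old one. This preserves \eqref{eq:gamma}, and the new curve is
Lipschitz on $[n,n+1]$, say with constant $L_n$. Choose an integer $N_n$ so large that
\[
 L_n/N_n\le1/n,
 \qquad
 N_n\,\rho(LL_n/N_n)\le2^{-n}\eta .
\]
Let $(p_k)$ list the points $\gamma(n+j/N_n)$, for $n\ge1$ and $0\le j<N_n$, in increasing
order of the parameter. The choice of $N_n$ gives (a), and \eqref{eq:gamma} gives (b)
and (c).
\end{proof}

\begin{theorem}\label{thm:Mann}
For a uniformly convex and uniformly smooth Banach space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ has the Opial property.
\item If $C\subset X$ is bounded, closed and convex, and $T:C\to KC(C)$ is nonexpansive and
satisfies the endpoint condition, then every Mann sequence for $T$ converges weakly.
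\end{enumerate}
If \textup{(i)} fails, there is a nonexpansive $T:B_X\to KC(B_X)$ with
$\Fix T=T0=\{0\}$ which has a Mann sequence that does not converge weakly.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is the standard argument; compare \cite{SongWang}. By
Lim's theorem \cite{Lim74}, $\Fix T\ne\emptyset$. For $p\in\Fix T$, the endpoint condition
gives
\[
 \|y_k-p\|\le H(Tz_k,Tp)\le\|z_k-p\|.
\]
Thus $\|z_k-p\|$ is nonincreasing, and uniform convexity yields $\|z_k-y_k\|\to0$. By
Proposition~\ref{prop:LD}, the limit of any weakly convergent subsequence of $(z_k)$ is a
fixed point. If $p\ne q$ were two such limits, the Opial property would give both
$\lim_k\|z_k-p\|<\lim_k\|z_k-q\|$ and the reverse inequality. So $(z_k)$ converges weakly.

Suppose now that (i) fails. Take $(p_k)$ from Lemma~\ref{lem:path} with $L=2/a$ and
$\eta=a/8$. Put
\[
 d_k=p_{k+1}-p_k,\qquad
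 \rho_k=\rho(L\|d_k\|),\qquad
 \varepsilon_k=2\rho_k+2^{-k-2}a .
\]
Then $\sum_k\varepsilon_k\le a/2$. Let $t_1=1$ and $t_{k+1}=(1-\varepsilon_k)t_k$, so that
$(t_k)$ decreases to a limit $t>0$. With $\beta_k=1/\alpha_k$, define
\[
 z_k=t_kp_k,
 \qquad
 y_k=z_k+\beta_k(z_{k+1}-z_k).
\]
Then $z_{k+1}=(1-\alpha_k)z_k+\alpha_ky_k$ and $\|y_k-z_k\|\to0$.

We claim that
\begin{equation}\label{eq:shorter}
 \|y_k\|<\|z_k\|\qquad(k\ge1).
\end{equation}
Since $1\le\beta_k\le1/a$ and $\beta_k\varepsilon_k\le\frac12$, we can write
\[
 y_k=t_k(1-\beta_k\varepsilon_k)(p_k+s_kd_k),
 \qquad
 s_k=\frac{\beta_k(1-\varepsilon_k)}{1-\beta_k\varepsilon_k}\in(0,L].
\]
We have $Jp_k(d_k)=Jp_k(p_{k+1})-1\le0$, so \eqref{eq:smooth} gives
$\|p_k+s_kd_k\|\le1+2\rho_k$. Therefore
\[
 \|y_k\|\le t_k(1-\varepsilon_k)(1+2\rho_k)<t_k ,
\]
which proves \eqref{eq:shorter}.

Let $T$ be associated with $v=0$, $(z_k)$ and $(y_k)$. By Lemma~\ref{lem:path}(b), for every
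$x\in X$,
\[
 \liminf_k\|x-z_k\|=t\,\liminf_k\|p_k-x/t\|\ge t=\lim_k\|y_k\|.
\]
Thus \eqref{eq:hyp} holds. By Proposition~\ref{prop:ST}, $T:B_X\to KC(B_X)$ is
nonexpansive and $y_k\in Tz_k$. Hence $(z_k)$ is a Mann sequence for $T$. It has the
distinct weak subsequential limits $tw$ and $-tw$.

Finally, \eqref{eq:shorter} and the triangle inequality give
\[
 \|y_k\|-\|x-z_k\|<\|x\|\qquad(x\in B_X,\ k\ge1).
\]
By Proposition~\ref{prop:ST}(b), $T0=\{0\}$ and $\max_{y\in Tx}\|y\|<\|x\|$ for $x\ne0$.
So $0$ is the only fixed point, the endpoint condition holds, and (ii) fails.
\end{proof}

We return to the questions raised in the introduction. The sequence used below is
essentially Opial's example \cite{Opial}.

\begin{corollary}\label{cor:Lp}
Let $1<p<\infty$, $p\ne2$, and let $C=\{y\in L_p[0,1]:0\le y\le1\}$. There is a nonexpansive
mapping $T:C\to KC(C)$, all of whose values are polytopes, such that $I-T$ is not
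demiclosed at $0$. Moreover, the conclusion of Theorem~\ref{thm:Mann}\textup{(ii)} fails in
$L_p[0,1]$.
\end{corollary}

\begin{proof}
Let $(\xi_n)$ be the indicator functions of independent sets of measure $\frac13$. Then
$\xi_n\to\frac13$ in the weak$^*$ topology of $L_\infty$. Hence, for $y\in L_p[0,1]$,
\begin{equation}\label{eq:type}
 \|\xi_n-y\|_p^p
 =\int_0^1\bigl(\xi_n|1-y|^p+(1-\xi_n)|y|^p\bigr)
 \longrightarrow\int_0^1\phi(y),
\end{equation}
where $\phi(s)=\frac13|1-s|^p+\frac23|s|^p$. The function $\phi$ has its unique minimum at
\[
 m=\frac{1}{1+2^{1/(p-1)}},
\]
and $m\ne\frac13$ because $p\ne2$. Put $r=\phi(m)^{1/p}$, which equals $\|\xi_n-m\|_p$ for
every $n$. The mapping associated with $v=m$ and $z_n=y_n=\xi_n$ is
\[
 Ty=\cco\Bigl(\{m\}\cup
 \Bigl\{m+\Bigl(1-\frac{\|y-\xi_n\|_p}{r}\Bigr)_+(\xi_n-m):n\ge1\Bigr\}\Bigr).
\]
By \eqref{eq:type}, $\lim_n\|y-\xi_n\|_p>r$ for $y\ne m$, while $Tm=\{m\}$. Thus
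\eqref{eq:hyp} holds, $T:C\to KC(C)$ is nonexpansive, and each value is a polytope. Since
$\|\xi_n-\frac13\|_p=\phi(\frac13)^{1/p}>r$, we have
\[
 \xi_n\in T\xi_n,\qquad \xi_n\wk\tfrac13,\qquad T(\tfrac13)=\{m\}\not\ni\tfrac13 .
\]
The same sequence violates the Opial inequality, so Theorem~\ref{thm:Mann} gives the last
assertion.
\end{proof}

\begin{corollary}\label{cor:Hilbert}
For every $\varepsilon>0$ there is a uniformly convex and uniformly smooth space $Y$, with
Banach--Mazur distance $\dBM(Y,\ell_2)<1+\varepsilon$, which fails both the MDP and the
conclusion of Theorem~\ref{thm:Mann}\textup{(ii)}.
\end{corollary}

\begin{proof}
For $2<p\le4$, let $Y_p$ be the closed span in $L_p[0,1]$ of the constants and the
functions $\xi_n$ from the preceding proof. It is uniformly convex and uniformly smooth,
and it fails the Opial property because it contains $\xi_n$, $\frac13$ and $m$.

The functions $\zeta_n=\frac{3}{\sqrt2}(\xi_n-\frac13)$ are independent, with mean zero,
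variance one and fourth moment $\frac32$. For a finite sum $y=c+\sum_nc_n\zeta_n$ it follows
that
\[
 \|y\|_4\le|c|+3^{1/4}\Bigl(\sum_nc_n^2\Bigr)^{1/2}\le2\|y\|_2 .
\]
H\"older's inequality gives $\|y\|_2\le\|y\|_p\le2^{2-4/p}\|y\|_2$. Thus
$\dBM(Y_p,\ell_2)\to1$ as $p\downarrow2$, and Theorems~\ref{thm:main} and~\ref{thm:Mann}
apply.
\end{proof}

\begin{corollary}\label{cor:dual}
The MDP does not pass to duals, even for reflexive spaces arbitrarily close to $\ell_2$.
\end{corollary}

\begin{proof}
For $0<c<1$, Garc\'ia, Maestre, Pinasco and Zalduendo construct a reflexive space $X_c$
with $\dBM(X_c^*,\ell_2)\le1/c$ such that $X_c^*$ has the Opial property and $X_c$ does not
\cite[Lemma~3.1, Remark~4.3 and Theorem~5.3]{GMPZ}. By Theorem~\ref{thm:main}, $X_c^*$ has
the MDP, while its dual $X_c$ does not.
\end{proof}

\begin{remark}
Let $(x_n)$ be regular in a weakly compact convex set $C$. If its asymptotic center is
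unique, the argument of Goebel and Lim shows that this center is a fixed point of every
nonexpansive $T:C\to K(C)$ with $\dist(x_n,Tx_n)\to0$. Proposition~\ref{prop:sequence} is
the converse. No other point of $C$ has this property, and no point has it if the center is
not unique. Thus the passage from weak limits to asymptotic centers in Lim's theorem cannot
be avoided.
\end{remark}

\begin{remark}
Two limitations should be noted. The mappings in Theorem~\ref{thm:finite} and
Proposition~\ref{prop:two} are not self-mappings, and we do not know whether a self-mapping
in a uniformly convex space can violate demiclosedness when its values have uniformly
bounded cardinality. Also, the divergent sequence in Theorem~\ref{thm:Mann} uses a
particular choice of $y_k\in Tz_k$. The theorem makes no claim about the variant in which
$y_k$ must be a point of $Tz_k$ nearest to $z_k$.
\end{remark}

\end{document}
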